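\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\wG}{\widetilde G}
\newcommand{\eps}{\varepsilon}

\title[Normalized solutions by direct minimization]{Normalized solutions of
mass super-critical Schr\"odinger equations with potential: a short direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ding and Zhong that
\[
-\Delta u+V(x)u+\lambda u=g(u)\ \hbox{ in }\R^N,\qquad \int_{\R^N}u^2dx=a,\qquad N\ge3,
\]
has a ground state $u\ge0$ with $\lambda>0$ for every $a>0$, when $g$ is mass
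super-critical and $V\le0$ satisfies explicit smallness conditions. We minimize,
over an $L^2$-ball, the maximum of the energy along dilations. One splitting of an
arbitrary minimizing sequence gives a minimizer, and one variation gives its mass
and the equation. The proof needs no Palais--Smale sequence, no result on the
equation without potential, and no Pohozaev identity for solutions.
\end{abstract}

\maketitle

\section{Introduction}

A standing wave $e^{i\lambda t}u(x)$ of the nonlinear Schr\"odinger equation
$i\Phi_t+\Delta\Phi-V(x)\Phi+f(|\Phi|^2)\Phi=0$ is described by
\begin{equation}\label{eq:main}
-\Delta u+V(x)u+\lambda u=g(u)\quad\hbox{in }\R^N,
\end{equation}
where $g(u)=f(u^2)u$. The evolution conserves the mass $\int|\Phi|^2$, so it is
natural to prescribe the mass and leave the frequency $\lambda$ unknown. Such
\emph{normalized solutions} are the critical points of
\[
J[u]=\frac12\int|\nabla u|^2+\frac12\int Vu^2-\int G(u),\qquad G(s)=\int_0^sg(\tau)\,d\tau,
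\]
on $S_a=\{u\in H^1(\R^N):\|u\|_2^2=a\}$. In the mass super-critical case $G$ grows
faster than $|s|^{2+4/N}$, and $\inf_{S_a}J=-\infty$.

\subsection{The case without potential}
Jeanjean \cite{J} found solutions by a mountain pass argument built on
mass-preserving dilations. Bartsch and Soave \cite{BS} and Jeanjean and Lu \cite{JL}
worked with Palais--Smale sequences on the Pohozaev manifold. Bieganowski and
Mederski \cite{BM} avoided such sequences by minimizing on the part of this manifold
that lies in the ball $\|u\|_2^2\le a$. They obtain a minimizer from a full profile
decomposition, and the equation from an analysis of two Lagrange multipliers.

\subsection{The case with a potential}
Pure powers are treated in \cite{BMRV} for $V\ge0$, in \cite{MRV} for $V\le0$, and
in \cite{CJ} for bounded radial $V$ and small mass. Ding and Zhong \cite{DZ} proved
existence for every mass, for general $g$ and non-radial $V\le0$. Their proof uses
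a positive ground state of the limit problem $V\equiv0$, a strict inequality between
the two energy levels, and the continuity and monotonicity of the limit level in $a$
\cite{Y}. These facts give compactness of a Palais--Smale sequence, once the
multiplier of the Pohozaev constraint has been removed. Later Liu and Zhao \cite{LZ}
extended the method of \cite{BM} to potentials, again through a comparison with the
limit functional.

Here we prove the theorem of \cite{DZ} without any of these steps. The only tools
are the Sobolev and Gagliardo--Nirenberg inequalities and Rellich's theorem. The
main point is the following. Under dilation, the energy of a nonzero function
increases from $0$ to a single peak and then decreases. Let $c$ be the infimum of the
peak heights over the ball. Split a minimizing sequence into a nonzero weak limit and
a remainder, and dilate both \emph{until the first of them reaches its peak}. That
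piece has energy at least $c$, the other has nonnegative energy, and the sum is at
most $c+o(1)$. The energy of the weak limit is strictly positive at that moment, so it
is the weak limit that peaks first, and it is a minimizer. If the sequence escapes to
infinity the argument is the same: since $V\le0$, bringing the limit back can only
lower its energy.

\begin{remark}
Several ingredients are borrowed.
\begin{itemize}
\item[(1)] The use of the ball is due to \cite{BM}, and the sign of the multiplier is
used to fix the mass in \cite{JL,MS}. The differentiation of a maximum along fibers in
Step~2 of Section~\ref{sec:proof} is the argument of Szulkin and Weth \cite{SW},
adapted to dilations in \cite{JL}.
\item[(2)] Lemmas~\ref{lem:fiber} and \ref{lem:bounds} condense computations of
\cite{DZ}. Lemma~\ref{lem:split} combines the vanishing lemma of Lions \cite{L} with
the Brezis--Lieb lemma \cite{BL}. All three are proved below.
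\item[(3)] Stopping at the first peak is a variant of the familiar Brezis--Lieb
argument for Nehari and Pohozaev constraints; see \cite{CT} for normalized solutions.
The difference is that we split only the energy, never the constraint, and only as an
inequality. This is what removes the limit problem. It also makes it unnecessary to
know that the weak limit satisfies the constraint, an obstacle to direct minimization
noted in the introduction of \cite{JL}.
\end{itemize}
\end{remark}

Section~\ref{sec:hyp} states the theorem, Section~\ref{sec:fiber} describes the energy
along dilations, and Section~\ref{sec:proof} completes the proof. We write
$H=H^1(\R^N)$, $\|\cdot\|_p$ for the $L^p$-norm, and $\rightharpoonup$ for weak
convergence in $H$. Integrals without limits are over $\R^N$. Results of \cite{DZ} are
numbered as in the arXiv version.

\section{Hypotheses and statement of the result}\label{sec:hyp}

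Let $N\ge3$ and $2+\frac4N<\alpha\le\beta<\frac{2N}{N-2}$, and put
\[
q:=\frac{N(\alpha-2)}2>2 .
\]
In this notation the hypotheses of \cite{DZ} are the following.
\begin{itemize}
\item[(G1)] $g\in C(\R)$ is odd.
\item[(G2)] $0<\alpha G(s)\le g(s)s\le\beta G(s)$ for $s\ne0$.
\item[(G3)] $\wG(s):=\frac12g(s)s-G(s)$ is $C^1$, and $\wG'(s)s\ge\alpha\wG(s)$ on $\R$.
\item[(V1)] $V\le0$, $V(x)\to0$ as $|x|\to\infty$, and
$\int|V|u^2\le\sigma_1\|\nabla u\|_2^2$ on $H$, where $0\le\sigma_1<1-\frac2q$.
\item[(V2)] $W:=\frac12\langle\nabla V,x\rangle$ satisfies
$|\int Wu^2|\le\sigma_2\|\nabla u\|_2^2$ on $H$, where
\[
0\le\sigma_2<\min\Big\{\frac q2(1-\sigma_1)-1,\ \frac N\beta-\frac{N-2}2\Big\}.
\]
\item[(V3)] $Y:=qW+\langle\nabla W,x\rangle$ satisfies
$\int Y_+u^2\le\sigma_3\|\nabla u\|_2^2$ on $H$, where $0\le\sigma_3<q-2$.
\end{itemize}

For $t>0$ and $u\in H$ let
\[
(t\star u)(x):=t^{N/2}u(tx),\qquad \Psi_u(t):=J[t\star u].
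\]
Thus $\|t\star u\|_2=\|u\|_2$ and $\|\nabla(t\star u)\|_2=t\|\nabla u\|_2$. Set
\[
P[u]:=\|\nabla u\|_2^2-\int Wu^2-N\int\wG(u),\qquad
\cP:=\{u\in H\setminus\{0\}:P[u]=0\}.
\]

\begin{remark}
We make explicit two conventions that are tacit in \cite{DZ}.
\begin{itemize}
\item[(1)] The strict sign in (G2) excludes only $G(s)=-k|s|^\alpha$ with $k\ge0$. In
that case, testing \eqref{eq:main} with $u$ shows that there is no nonzero solution
with $\lambda\ge0$.
\item[(2)] The derivatives in (V2) and (V3) are weak derivatives on
$\R^N\setminus\{0\}$. Since
$t\partial_t(t\star u)^2=\operatorname{div}\big(x\,(t\star u)^2\big)$, this gives
\begin{equation}\label{eq:chain}
t\frac d{dt}\int F\,(t\star u)^2=-\int\langle\nabla F,x\rangle(t\star u)^2
\end{equation}
for $F\in\{V,W\}$ and $u\in C_c^\infty(\R^N\setminus\{0\})$. We use nothing more. The
same rule is used in \cite[Proposition~3.2, Lemma~3.6]{DZ} to compute $\Psi_u'$ and
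$\Psi_u''$.
\end{itemize}
\end{remark}

The next statement contains \cite[Theorem~2.3]{DZ} together with the ground state
characterization given there. The case $V\equiv0$ is allowed.

\begin{theorem}\label{thm}
Assume {\rm(G1)--(G3)} and {\rm(V1)--(V3)}. For every $a>0$, equation \eqref{eq:main}
has a weak solution $(\lambda,u)$ with $\lambda>0$, $0\le u\in S_a\cap\cP$ and
\[
J[u]=C_a:=\inf_{S_a\cap\cP}J=\inf_{v\in S_a}\max_{t>0}J[t\star v].
\]
\end{theorem}

\section{The Pohozaev constraint and the mini-max level}\label{sec:fiber}

By (G2) and (G3), $r^{-\alpha}G(rs)$ and $r^{-\alpha}\wG(rs)$ are nondecreasing in
$r>0$, while $r^{-\beta}G(rs)$ is nonincreasing. In particular
\begin{equation}\label{eq:growth}
|g(s)|\le C(|s|^{\alpha-1}+|s|^{\beta-1}).
\end{equation}
Hence $J\in C^1(H)$, and $P$ is continuous and bounded on bounded sets. Recall also
that $(t,u)\mapsto t\star u$ is continuous from $(0,\infty)\times H$ to $H$.

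\begin{lemma}\label{lem:fiber}
Let $u\in H\setminus\{0\}$. Then $t\Psi_u'(t)=P[t\star u]$ and $\Psi_u(0^+)=0$. There is
$t_u>0$ such that $\Psi_u'>0$ on $(0,t_u)$ and $\Psi_u'<0$ on $(t_u,\infty)$, and
$u\mapsto t_u$ is continuous.
\end{lemma}

\begin{proof}
Put $h(t):=\frac{\sigma_3}{q-2}t^{2-q}\|\nabla u\|_2^2-t^{-q}\int W(t\star u)^2$. If
$u\in C_c^\infty(\R^N\setminus\{0\})$, then \eqref{eq:chain} and (V3) give
\[
\Psi_u(t)-\Psi_u(1)=\int_1^tP[\tau\star u]\frac{d\tau}\tau,\qquad
t^{q+1}h'(t)=\int Y(t\star u)^2-\sigma_3t^2\|\nabla u\|_2^2\le0 .
\]
Such functions are dense in $H$. So for every $u\in H$ the first identity holds and $h$
is nonincreasing. Since $q+N=N\alpha/2$,
\[
t^{-q}P[t\star u]=\Big(1-\frac{\sigma_3}{q-2}\Big)t^{2-q}\|\nabla u\|_2^2+h(t)
-N\int\frac{\wG(t^{N/2}u)}{t^{N\alpha/2}},
\]
and this is strictly decreasing in $t$.

The quadratic part of $\Psi_u(t)$ lies between
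$\frac{1-\sigma_1}2t^2\|\nabla u\|_2^2$ and $\frac12t^2\|\nabla u\|_2^2$, while
$t^{-q}\int G(t\star u)$ is positive and nondecreasing. As $q>2$, we get
$\Psi_u(0^+)=0$, $\Psi_u(t)>0$ for small $t$, and $\Psi_u(t)<0$ for large $t$. Thus
$\Psi_u'$ takes both signs, which gives $t_u$. Finally, if $s<t_u<t$, then
$P[s\star v]>0>P[t\star v]$ for $v$ near $u$, that is, $s<t_v<t$.
\end{proof}

Fix $a>0$ and define
\[
D_a:=\{u\in H:0<\|u\|_2^2\le a\},\qquad M[u]:=\max_{t>0}\Psi_u(t)=\Psi_u(t_u),\qquad
c:=\inf_{D_a}M .
\]
By Lemma~\ref{lem:fiber}, $t_u\star u\in\cP$ for $u\neq0$, and on $\cP$ we have $t_u=1$
and $M=J$. Therefore
\begin{equation}\label{eq:levels}
0\le c=\inf_{D_a\cap\cP}J\le\inf_{S_a\cap\cP}J=\inf_{S_a}M .
\end{equation}

\begin{lemma}\label{lem:bounds}
There is $\delta>0$ such that every $u\in D_a\cap\cP$ satisfies
\[
J[u]\ge\delta\|\nabla u\|_2^2\qquad\hbox{and}\qquad
\delta\le\|\nabla u\|_2^2<\int g(u)u .
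\]
\end{lemma}

\begin{proof}
By (G2), (V2) and $P[u]=0$, we have
$q\int G(u)\le N\int\wG(u)\le(1+\sigma_2)\|\nabla u\|_2^2$. Hence
\[
J[u]\ge\Big(\frac{1-\sigma_1}2-\frac{1+\sigma_2}q\Big)\|\nabla u\|_2^2,
\]
and the first bound on $\sigma_2$ says that this constant is positive. Similarly,
\[
(1-\sigma_2)\|\nabla u\|_2^2\le N\int\wG(u)\le\Big(\frac N2-\frac N\beta\Big)\int g(u)u,
\]
and the second bound on $\sigma_2$ says that $\frac N2-\frac N\beta<1-\sigma_2$. With
\eqref{eq:growth}, the Gagliardo--Nirenberg inequality and $\|u\|_2^2\le a$, we obtain
\[
\|\nabla u\|_2^2<\int g(u)u\le C\big(\|\nabla u\|_2^{q}+\|\nabla u\|_2^{N(\beta-2)/2}\big).
\]
Both exponents on the right exceed $2$, so $\|\nabla u\|_2$ is bounded away from $0$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $(u_n)$ be bounded in $H$, with $\inf_n\int g(u_n)u_n>0$. Along a subsequence, there
are $u\in H\setminus\{0\}$ and a bounded sequence $(v_n)\subset H$ such that
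\begin{align}
\|u_n\|_2^2&=\|u\|_2^2+\|v_n\|_2^2+o(1),\label{eq:mass}\\
\Psi_{u_n}(s)&\ge\Psi_u(s)+\Psi_{v_n}(s)+o(1)\qquad\hbox{for each }s>0.\label{eq:split}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:growth}, $\|u_n\|_p\not\to0$ for some $p\in\{\alpha,\beta\}$. Summing the
Sobolev inequality over the cubes $Q_y=y+(0,1)^N$, $y\in\mathbb Z^N$, gives
\[
\|u_n\|_p^p\le C\|u_n\|_H^2\,\sup_y\|u_n\|_{L^p(Q_y)}^{p-2}.
\]
So, by Rellich's theorem, $u_n(\cdot+y_n)\rightharpoonup u\ne0$ along a subsequence, for
suitable $y_n\in\mathbb Z^N$. We may assume that either $y_n\equiv0$ or
$|y_n|\to\infty$. Put
\[
w_n:=u(\cdot-y_n),\qquad v_n:=u_n-w_n,\qquad z_n:=v_n(\cdot+y_n)\rightharpoonup0 .
\]
Weak convergence gives \eqref{eq:mass} and the same identity for the gradients. By
\eqref{eq:growth}, the map $g:H\to H^{-1}$ is bounded on bounded sets. It is also weakly
sequentially continuous (test with $C_c^\infty$ and use Rellich's theorem). Hence
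\[
\int\big(G(u_n)-G(v_n)\big)=\int_0^1\!\!\int g(z_n+\tau u)u\,dx\,d\tau
\longrightarrow\int_0^1\!\!\int g(\tau u)u\,dx\,d\tau=\int G(u).
\]
It remains to consider
\[
\int V(u_n^2-v_n^2)=\int Vw_n^2+2\int Vw_nv_n .
\]
If $y_n\equiv0$, this tends to $\int Vu^2$, because $v\mapsto\int Vuv$ is continuous on
$H$. If $|y_n|\to\infty$, then $\int|V|w_n^2\to0$. This is clear for $u\in C_c^\infty$,
and follows in general by density and the bound in (V1). By the Cauchy--Schwarz
inequality the expression then tends to $0\ge\int Vu^2$.

In both cases $J[u_n]\ge J[u]+J[v_n]+o(1)$. The same computation for $s\star u_n$, with
the translations $y_n/s$, gives \eqref{eq:split}.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

\emph{Step 1: $c$ is attained.}
Take $u_n\in D_a\cap\cP$ with $M[u_n]=J[u_n]\to c$. By Lemma~\ref{lem:bounds},
Lemma~\ref{lem:split} applies and provides $u$ and $v_n$. By \eqref{eq:mass}, $u\in D_a$,
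and $v_n\in D_a\cup\{0\}$ for large $n$. Put
\[
s_n:=\min\{t_u,t_{v_n}\},
\]
where $t_{v_n}:=\infty$ if $v_n=0$. If $v_n\ne0$, Lemma~\ref{lem:bounds} gives
$t_{v_n}^2\|\nabla v_n\|_2^2\ge\delta$. Since $(v_n)$ is bounded, we may assume that
$s_n\to s\in(0,t_u]$. By Lemma~\ref{lem:fiber},
\[
\Psi_u(s)>0\qquad\hbox{and}\qquad\Psi_{v_n}(s_n)\ge0 .
\]
The derivatives $\Psi_{v_n}'(t)=P[t\star v_n]/t$ are uniformly bounded near $s$, so
$\Psi_{v_n}(s_n)=\Psi_{v_n}(s)+o(1)$. As $\Psi_{u_n}(s)\le M[u_n]$, inequality
\eqref{eq:split} yields
\begin{equation}\label{eq:key}
\Psi_u(s)+\Psi_{v_n}(s_n)\le c+o(1).
\end{equation}
Thus $\Psi_{v_n}(s_n)<c$ for large $n$. This excludes $s_n=t_{v_n}$, which would give
$\Psi_{v_n}(s_n)=M[v_n]\ge c$. Hence $s=t_u$, and \eqref{eq:key} shows that $M[u]\le c$.

Since $G$ is even, $\Psi_{|u|}=\Psi_u$. Replacing $u$ by $t_u\star|u|$, we obtain
\[
0\le u\in D_a\cap\cP,\qquad J[u]=M[u]=c .
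\]

\emph{Step 2: the minimizer has mass $a$ and solves the equation.}
Call $\varphi\in H$ \emph{admissible} if $u+\eps\varphi\in D_a$ for all small $\eps>0$.
For such $\varphi$ put $t_\eps:=t_{u+\eps\varphi}$, so that $t_\eps\to t_u=1$ as
$\eps\to0$. By the mean value theorem, for some $\tau_\eps\in(0,\eps)$,
\begin{align*}
0\le M[u+\eps\varphi]-M[u]&\le J[t_\eps\star(u+\eps\varphi)]-J[t_\eps\star u]\\
&=\eps\,\big\langle J'[t_\eps\star(u+\tau_\eps\varphi)],\,t_\eps\star\varphi\big\rangle .
\end{align*}
Dividing by $\eps$ and letting $\eps\to0$, we find
\begin{equation}\label{eq:var}
\langle J'[u],\varphi\rangle\ge0\qquad\hbox{for every admissible }\varphi .
\end{equation}
On the other hand, $V\le0$ and Lemma~\ref{lem:bounds} give
\[
\langle J'[u],u\rangle\le\|\nabla u\|_2^2-\int g(u)u<0 .
\]
So $\varphi=u$ is not admissible, which means that $\|u\|_2^2=a$.

Every $\varphi$ with $\int u\varphi<0$ is admissible. By \eqref{eq:var} and continuity,
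the linear functional $J'[u]$ is nonnegative on the half-space $\int u\varphi\le0$, and
so it vanishes on the hyperplane $\int u\varphi=0$. Therefore $J'[u]+\lambda u=0$ for
some $\lambda\in\R$, which is \eqref{eq:main}, and
$\lambda a=-\langle J'[u],u\rangle>0$. Finally, $u\in S_a\cap\cP$ and \eqref{eq:levels}
give $J[u]=c=C_a$. \qed

\begin{remark}
\begin{itemize}
\item[(1)] The mountain pass description of $C_a$ follows as well. Let $\gamma$ be a path
in $S_a$ with $\|\nabla\gamma(0)\|_2^2<\delta$ and $J[\gamma(1)]<0$.
Lemmas~\ref{lem:fiber} and \ref{lem:bounds} give $t_{\gamma(0)}>1>t_{\gamma(1)}$, so
$\gamma$ meets $\cP$ and $\max J\circ\gamma\ge C_a$. Equality holds for a sufficiently
long arc of $t\mapsto t\star u$.
\item[(2)] Strict monotonicity in the mass is a consequence of the proof. If $b<a$, the
solution of mass $b$ lies in $D_a\cap\cP$, and by Step~2 it cannot minimize $M$ on
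$D_a$. Hence $C_b>C_a$.
\item[(3)] The remainder $v_n$ keeps its potential energy in \eqref{eq:split}, so we never
need $v\mapsto\int Vv^2$ to be weakly continuous. This continuity fails for the Hardy
potentials $-\mu|x|^{-2}$, which satisfy (V1)--(V3) for small $\mu>0$.
\end{itemize}
\end{remark}

\begin{thebibliography}{99}

\bibitem{BMRV} T. Bartsch, R. Molle, M. Rizzi and G. Verzini, \emph{Normalized solutions
of mass supercritical Schr\"odinger equations with potential}, Comm. Partial Differential
Equations 46 (2021), 1729--1756.

\bibitem{BS} T. Bartsch and N. Soave, \emph{A natural constraint approach to normalized
solutions of nonlinear Schr\"odinger equations and systems}, J. Funct. Anal. 272 (2017),
4998--5037.

\bibitem{BM} B. Bieganowski and J. Mederski, \emph{Normalized ground states of the
nonlinear Schr\"odinger equation with at least mass critical growth}, J. Funct. Anal. 280
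(2021), 108989.

\bibitem{BL} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of
functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{CJ} P. Carrillo and L. Jeanjean, \emph{Normalized solutions to mass supercritical
Schr\"odinger equations with radial potentials}, arXiv:2603.06390.

\bibitem{CT} S. Chen and X. Tang, \emph{Normalized solutions for nonautonomous
Schr\"odinger equations on a suitable manifold}, J. Geom. Anal. 30 (2020), 1637--1660.

\bibitem{DZ} Y. Ding and X. Zhong, \emph{Normalized solution to the Schr\"odinger equation
with potential and general nonlinear term: Mass super-critical case}, J. Differential
Equations 334 (2022), 194--215; arXiv:2111.01687.

\bibitem{J} L. Jeanjean, \emph{Existence of solutions with prescribed norm for semilinear
elliptic equations}, Nonlinear Anal. 28 (1997), 1633--1659.

\bibitem{JL} L. Jeanjean and S.-S. Lu, \emph{A mass supercritical problem revisited},
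Calc. Var. Partial Differential Equations 59 (2020), Paper No. 174.

\bibitem{L} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of
variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire 1 (1984), 223--283.

\bibitem{LZ} Y. Liu and L. Zhao, \emph{Normalized solutions for Schr\"odinger equations
with potentials and general nonlinearities}, Calc. Var. Partial Differential Equations 63
(2024), Paper No. 99.

\bibitem{MS} J. Mederski and J. Schino, \emph{Least energy solutions to a cooperative
system of Schr\"odinger equations with prescribed $L^2$-bounds: at least $L^2$-critical
growth}, Calc. Var. Partial Differential Equations 61 (2022), Paper No. 10.

\bibitem{MRV} R. Molle, G. Riey and G. Verzini, \emph{Normalized solutions to mass
supercritical Schr\"odinger equations with negative potential}, J. Differential Equations
333 (2022), 302--331.

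\bibitem{SW} A. Szulkin and T. Weth, \emph{Ground state solutions for some indefinite
variational problems}, J. Funct. Anal. 257 (2009), 3802--3822.

\bibitem{Y} Z. Yang, \emph{A new observation for the normalized solution of the
Schr\"odinger equation}, Arch. Math. (Basel) 115 (2020), 329--338.

\end{thebibliography}

\end{document}
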